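\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\def\Z{\mathbb{Z}}\def\CC{\mathbb{C}}\def\RR{\mathbb{R}}
\def\R{\mathcal{R}}\def\PP{\mathcal{P}}\def\I{\mathcal{I}}\def\J{\mathcal{J}}
\def\K{\mathcal{K}}\def\F{\mathcal{F}}\def\LL{\mathcal{L}}\def\G{\mathfrak{G}}
\def\gl{\mathfrak{gl}}\def\slg{\mathfrak{sl}}
\def\W{\bar W}\def\M{\bar M}\def\bz{\bar z}
\def\La{\Lambda}\def\la{\lambda}\def\de{\delta}\def\si{\sigma}
\def\ep{\epsilon}\def\d{\partial}\def\inv{^{-1}}

\begin{document}

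\title[Local symmetries of the extended bigraded Toda]{Local symmetries of the extended bigraded Toda hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bakalov and Wheeless showed that the polynomial vector fields on a line give symmetries of the extended bigraded Toda hierarchy. We extend their result to the vector fields on a cylinder, and find the action on the Lax operator, wave operators, and tau-function. We then prove that the resulting list is complete. Every symmetry that is local in the wave operators and has bounded degree in the non-logarithmic times is a combination of these and of Heisenberg symmetries, with coefficients in an explicit algebra of first integrals. Within this class, the known half of the Virasoro algebra extends neither to the whole Virasoro algebra nor to a $\mathcal W$-algebra.
\end{abstract}

\maketitle

\section{Introduction}

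G.~Carlet's \emph{extended bigraded Toda hierarchy} (EBTH) \cite{Car06} is a system of commuting flows on difference operators $L$ of bidegree $(k,m)$. Some of its flows, with times $t_n,\bar t_n$, come from the 2D Toda hierarchy \cite{UT84}. The others, with times $x_n$, are logarithmic and require the lattice variable $s$ to be continuous. The EBTH governs the Gromov--Witten theory of the projective line with two orbifold points \cite{MT08,CvdL13}. For $k=m=1$ it is the extended Toda hierarchy of \cite{CDZ04}.

The KP and 2D Toda hierarchies have \emph{additional symmetries} \cite{OS86}, whose action on the tau-function is expressed by the \emph{Adler--Shiota--van Moerbeke formula} \cite{ASvM95}. For the EBTH, the corresponding results are due to Bakalov and Wheeless \cite{BW16}, who built on \cite{DZ04,LHS12}. Their symmetries come from the fractional powers of $L$, from $L^p\log L$, and from $L^p(M-\M)$, where $M,\M$ are Orlov--Schulman operators. The last family commutes as the vector fields $\la^p\d_\la$ ($p\ge0$), which form half of the Virasoro algebra. They asked about extensions to the whole Virasoro algebra and to $\mathcal W$-constraints. Later work has dealt with Darboux transformations \cite{BY20} and with the Virasoro symmetries of a modified hierarchy \cite{Yan25}. We have found in the literature neither an enlargement of the algebra of \cite{BW16} nor an upper bound for it.

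This paper provides both. We show that all vector fields
\[
f(s,\la)\,\d_\la+g(s,\la)\,\d_s ,
\]
with $f,g$ polynomial in $\la$ and periodic in $s$, give symmetries of the EBTH. The construction is short. Most of the work goes into the converse, in which a symmetry is not assumed to have Orlov--Schulman form or to act linearly on the tau-function.

Several of the ideas we use have earlier sources. Takasaki \cite{Tak10} explained the shift $s\mapsto s+\sum x_n\la^n$ by relating the logarithmic flows to $(2+1)$-dimensional hierarchies, which have toroidal current symmetries \cite{Bil99,IT01}. Vector fields on twistor space act in a similar way on the self-dual Yang--Mills equations \cite{PP96,Iva98}. Our description of vector fields is a version of Sato's Grassmannian (cf.\ \cite{UT84,GO89}). The study of formal solutions of the linearized equations is in the spirit of the symmetry approach \cite{MSS91}.

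The paper is arranged as follows. Section \ref{s2} recalls the EBTH, defines local symmetries, and gives a formula for commutators of vector fields. In Section \ref{s3}, we construct the new symmetries and compute their brackets (Theorem \ref{thm1}).

In Section \ref{s4}, we classify the local symmetries of finite degree (Theorem \ref{thm2}). The key step is that each of them normalizes a current algebra of squared eigenfunction vector fields, and so defines a derivation of that algebra.

Section \ref{s5} gives the action on the tau-function (Theorem \ref{thm3}), and Section \ref{s6} discusses the scope of the results.

\section{The extended bigraded Toda hierarchy}\label{s2}

This section fixes the notation and the class of symmetries to be studied. Our times are those of \cite[Section 4]{BW16}, with all $t_n$ and $\bar t_n$ independent.

\subsection{Lax and wave operators}

Functions of $s\in\RR$ are smooth and complex-valued, and $\PP$ is the algebra of those of period $1$. Let $\La$ be the shift $s\mapsto s+1$. For a formal difference operator $A=\sum_{i\in\Z}a_i(s)\La^i$, we write $A_+$ and $A_-$ for the parts with $i\ge0$ and $i<0$. Elements of $\PP$ commute with all difference operators.

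Fix $k,m\ge1$ and put $N=k+m$. The Lax and wave operators
\[
L=\La^k+\sum_{i=-m}^{k-1}u_i\La^i,\qquad
W=1+\sum_{i\ge1}w_i\La^{-i},\qquad
\W=\sum_{i\ge0}\bar w_i\La^i
\]
have $u_{-m}$ and $\bar w_0$ nowhere zero, and satisfy
\begin{equation}\label{dress}
LW=W\La^k,\qquad L\W=\W\La^{-m}.
\end{equation}
We set
\[
\LL=W\La W\inv,\qquad \bar\LL=\W\La\W\inv,\qquad
2\log L=\frac{\d\W}{\d s}\W\inv-\frac{\d W}{\d s}W\inv .
\]

\subsection{Local symmetries}

Let $\R$ be the algebra of \emph{local functions}. It is generated over $C^\infty(\RR)$ by the integer shifts and derivatives of $u_i,w_i,\bar w_i,u_{-m}\inv,\bar w_0\inv$, subject to \eqref{dress}. These relations express $w_i(s+k)-w_i(s)$ and $u_{-m}(s)\bar w_i(s-m)-\bar w_i(s)$ through the $u_j$ and wave coefficients of smaller index. Hence $\R$ is a localized polynomial algebra in the derivatives of
\begin{equation}\label{free}
u_i(s+n)\ \ (n\in\Z),\quad w_i(s+n)\ \ (0\le n<k),\quad \bar w_i(s+n)\ \ (0\le n<m).
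\end{equation}

A \emph{local vector field} is a $C^\infty(\RR)$-linear derivation of $\R$ that commutes with $\La$ and $\d_s$. By \eqref{dress}, these are exactly the derivations
\begin{equation}\label{da}
\d^*_aW=-a_-W,\qquad \d^*_a\W=a_+\W,\qquad \d^*_aL=[a_+,L],
\end{equation}
where $a$ is a difference operator with coefficients in $\R$ and $[a,L]=0$. Our brackets are commutators of derivations; this reverses the sign of the brackets in \cite[Theorem 3.12]{BW16}. The EBTH consists of the commuting flows
\[
\de_{t_n}=\d^*_{\LL^n},\qquad \de_{\bar t_n}=\d^*_{\bar\LL^{-n}},\qquad
\de_{x_n}=\d^*_{2L^n\log L}\qquad(n\ge1).
\]
The time $x_0$ is identified with $s$. Solutions are formal power series in the other times.

\begin{definition}
A \emph{local symmetry} is a formal power series $X$ in the times, whose coefficients are local vector fields, such that $\d X/\d y+[\de_y,X]=0$ for every time $y$. It has \emph{degree at most $d$} if all its monomials have total degree at most $d$ in the variables $t_n,\bar t_n$. No condition is imposed on the $x_n$.
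\end{definition}

A local symmetry is recovered from its constant term $X_0$ as
\begin{equation}\label{evol}
X=\exp\Bigl(-\sum_y y\ad\de_y\Bigr)X_0 .
\end{equation}
Any $X_0$ can be put into this formula, so a classification needs a restriction such as finiteness of the degree. The degree is at most $d$ if and only if
\begin{equation}\label{nilp}
(\ad\de_{y_0})\cdots(\ad\de_{y_d})X_0=0\quad\text{for all }\; y_0,\dots,y_d\in\{t_n,\bar t_n\}.
\end{equation}

\subsection{Wave functions on a lattice}

Choose an open interval $I$ of length $1$, let $K=C^\infty(I)$, and write $s=\si+n$ with $\si\in I$, $n\in\Z$. A difference operator restricts to the matrix $A(n,n+i)=a_i(\si+n)$. The algebra $\R$ restricts to the $K$-algebra on the same generators, which we again call $\R$. A \emph{vector field over $I$} is a $K$-linear derivation of it commuting with $\d_\si$; it is given by \eqref{da} for a matrix $a$ commuting with $L$. Identities between local vector fields can be checked over each $I$, and we work over $I$ unless stated otherwise.

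A \emph{point} $P$ is a choice of functions in $K$ for the generators \eqref{free}, nowhere zero for the inverted ones. It gives an evaluation map $\R\to K$. Only the zero element of $\R$ vanishes at all points.

Consider
\[
H=\R((z\inv))\oplus\R((\bz)),\qquad H_0=z\inv\R[[z\inv]]\oplus\R[[\bz]],
\]
and let $\la$ act on $H$ as multiplication by $(z^k,\bz^{-m})$. For $v,v^*\in H$, let $\langle v,v^*\rangle$ be the constant term of $v_1v_1^*$ minus that of $v_2v^*_2$. The wave functions and their duals, without exponential factors, are
\begin{align*}
\Psi_n&=\Bigl(\sum_jW(n,j)z^j,\ \sum_j\W(n,j)\bz^j\Bigr),\\
\Psi^*_n&=\Bigl(\sum_jW\inv(j,n)z^{-j},\ \sum_j\W\inv(j,n)\bz^{-j}\Bigr).
\end{align*}
They satisfy $\la\Psi_n=\sum_jL(n,j)\Psi_j$ and $\la\Psi_n^*=\sum_j\Psi^*_jL(j,n)$. Both $\Psi_n$ and $\Psi^*_{-n}$ are \emph{triangular}: the first component is $z^n$ plus lower powers, and the second is a unit times $\bz^n$ plus higher powers. Let $V$ and $V^*$ be their respective spans over $\R$.

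\begin{lemma}\label{lV}
We have\/ $H=V\oplus H_0$, and\/ $V$, $V^*$ are the annihilators of each other. The vectors\/ $\Psi_{-m},\dots,\Psi_{k-1}$ form a basis of\/ $V$ over\/ $\R[\la]$ and of\/ $H$ over\/ $\R((\la\inv))$.
\end{lemma}
\begin{proof}
By triangularity, the $\Psi_n$ project to a basis of $H/H_0$. Next, $\langle\Psi_n,\Psi^*_{n'}\rangle$ is an entry of $WW\inv-\W\W\inv=0$. An element of $H_0$ orthogonal to all $\Psi^*_{n}$ is zero: the $n<0$ test its first component and the $n\ge0$ its second. So $V$ is the annihilator of $V^*$, and the roles of $V$ and $V^*$ can be exchanged. The $N$ listed vectors generate $V$ over $\R[\la]$, because $u_{-m}$ is a unit. They project to a basis of $\la H_0/H_0$, so they form a basis of $\la H_0$ over $\R[[\la\inv]]$.
\end{proof}

We identify $H$ with $\R((\la\inv))^N$ using the basis $1,z,\dots,z^{k-1}$, $\bz^{-m},\dots,\bz\inv$. Let $\Phi\in GL_N(\R[[\la\inv]])$ be the matrix with columns $\Psi_{-m},\dots,\Psi_{k-1}$. For a subalgebra $B\subset\R$, write $\gl(B)=\gl_N(B((\la\inv)))$ and $\slg(B)=\slg_N(B((\la\inv)))$.

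\subsection{Vector fields and their commutators}

Vector fields and $\d_\si$ act on $H$ coefficientwise, and $\d_\la$ acts entrywise. Call an operator on $H$ \emph{admissible} if it has the form
\begin{equation}\label{adm}
Q=f\d_\la+g\d_\si+\eta,\qquad f,g\in\R[\la],\quad\eta\in\gl(\R).
\end{equation}
For a vector field $Y$, let $Y(Q)$ be the result of applying $Y$ to $f,g,\eta$.

\begin{lemma}\label{lQ}
For each admissible\/ $Q$ there is a unique vector field\/ $\de_Q$ such that\/ $\de_Q+Q$ preserves\/ $V$. Its matrix is
\begin{equation}\label{matrix}
a(n,n')=\langle Q\Psi_n,\Psi^*_{n'}\rangle .
\end{equation}
Every vector field equals\/ $\de_\eta$ for some\/ $\eta\in\gl(\R)$, and
\begin{equation}\label{comm}
[\de_Q,\de_{Q'}]=\de_{[Q,Q']+\de_Q(Q')-\de_{Q'}(Q)} .
\end{equation}
\end{lemma}
\begin{proof}
The map $V\to H/V$ induced by $Q$ is $\R[\la]$-linear. Hence the matrix \eqref{matrix} commutes with $L$. By \eqref{da}, we have $\langle\d_a^*\Psi_n,\Psi^*_{n'}\rangle=-a(n,n')$ for every $a$ commuting with $L$. So $\d^*_a+Q$ preserves $V$ exactly when \eqref{matrix} holds. A given vector field $Y$ is $\de_\eta$ for $\eta=-Y(\Phi)\Phi\inv$. Finally, the commutator of $\de_Q+Q$ and $\de_{Q'}+Q'$ preserves $V$, which is \eqref{comm}.
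\end{proof}

We record two consequences of \eqref{matrix}. First, $\de_\eta$ vanishes at a point if and only if $\Phi\inv\eta\Phi$ is polynomial in $\la$ at that point. Second, $\de_\eta$ is \emph{continuous} in $\eta$: for a fixed $F\in\R$, we have $\de_\eta F=0$ whenever the degree of $\eta$ in $\la$ is sufficiently negative.

Let $\J\supset K$ be the algebra of all $F\in\R$ with $\de_bF=0$ for every $b\in\slg(K)$.

\begin{lemma}\label{lker}
Let\/ $Q$ be admissible with coefficients in\/ $\J$. Then\/ $\de_Q=0$ if and only if\/ $Q$ is multiplication by an element of\/ $\J[\la]$.
\end{lemma}
\begin{proof}
Suppose $\de_Q=0$. By \eqref{comm}, for $b\in\slg_N(K)$ and all $r$ the matrix
\[
[Q,\la^{-r}b]=\la^{-r}\bigl([Q,b]-r\la\inv fb\bigr)
\]
preserves $V$. For large $r$ it maps the columns of $\Phi$ into $H_0$, so it is zero. Thus $f=0$ and $[Q,b]=0$ for all $b$. It follows that $g=0$ and $\eta$ is a scalar. A scalar preserves $V$ exactly when it is polynomial in $\la$.
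\end{proof}

\section{Action of the new symmetries on the Lax and wave operators}\label{s3}

We now single out a Lie algebra of admissible operators that makes sense for all $s\in\RR$, and compute the corresponding symmetries.

\subsection{The Lie algebra $\G$}

Put $\kappa=(1/k,-1/m)$ and
\[
D=\Bigl(\frac{z^{-k}}{k}(z\d_z+\si),\ -\frac{\bz^{m}}{m}(\bz\d_{\bz}+\si)\Bigr).
\]
Then $D-\d_\la$ is $\la\inv$ times a diagonal matrix over $K$, and $[\d_\si,D]=\kappa\la\inv$. By \eqref{matrix}, the operators $D$, $\d_\si$, and multiplication by $h=(h_1(z),h_2(\bz))$ have matrices
\begin{equation}\label{dict}
\frac1kWs\La^{-k}W\inv+\frac1m\W s\La^m\W\inv,\qquad -2\log L,\qquad h_1(\LL)-h_2(\bar\LL),
\end{equation}
respectively. Multiplying $Q$ on the left by $c\in\R[\la]$ multiplies its matrix by $c(L)$. In particular, the flows $\de_{t_n},\de_{\bar t_n},\de_{x_n}$ correspond to
\[
Q_{t_n}=(z^n,0),\qquad Q_{\bar t_n}=(0,-\bz^{-n}),\qquad Q_{x_n}=-\la^n\d_\si .
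\]

\begin{definition}\label{dG}
Let $\G$ be the space of expressions $Q=fD+g\d_s+h$, where
\[
f,g\in\PP[\la],\qquad h=(h_1,h_2)\in\PP((z\inv))\oplus\PP((\bz)).
\]
Writing $\theta=f\,\d/\d\la+g\,\d/\d s$, we define
\begin{equation}\label{bracket}
[Q,\tilde Q]=(\theta\tilde f-\tilde\theta f)D+(\theta\tilde g-\tilde\theta g)\d_s
+\theta\tilde h-\tilde\theta h+(g\tilde f-f\tilde g)\kappa\la\inv .
\end{equation}
\end{definition}

Over each $I$ this is the commutator of operators, so $\G$ is a Lie algebra. The \emph{Heisenberg elements} $h$ form an abelian ideal. The quotient is the Lie algebra of the vector fields $\theta$ on the cylinder $\CC\times\RR/\Z$. By \eqref{dict}, each $\de_Q$ with $Q\in\G$ is a local vector field on all of $\RR$.

\subsection{The symmetries}

The difference of the Orlov--Schulman operators of \cite[Section 4.1]{BW16} is
\begin{align*}
M-\M={}&\frac1kWs\La^{-k}W\inv+\frac1m\W s\La^m\W\inv
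+\sum_{n\ge1}\Bigl(\frac nkt_n\LL^{n-k}+\frac nm\bar t_n\bar\LL^{m-n}\Bigr)\\
&+\sum_{n\ge1}x_n\Bigl(\frac1k+\frac1m+2n\log L\Bigr)L^{n-1}.
\end{align*}
Let $\xi(\la)=\sum_{n\ge1}x_n\la^n$ and $S=s+\xi(L)$. For $\varphi\in\PP$, we interpret $\varphi(S)$ as the series $\sum_r\varphi^{(r)}(s)\xi(L)^r/r!$.

\begin{theorem}\label{thm1}
For\/ $Q=fD+g\d_s+h\in\G$, let\/ $X_Q=\d^*_{a}$ with
\begin{equation}\label{aQ}
a=f(S,L)(M-\M)-2g(S,L)\log L+h_1(S,\LL)-h_2(S,\bar\LL).
\end{equation}
Then\/ $X_Q$ is a local symmetry of the EBTH of degree at most\/ $1$, with constant term\/ $\de_Q$. We have\/ $[X_Q,X_{\tilde Q}]=X_{[Q,\tilde Q]}$, and\/ $X_Q=0$ if and only if\/ $Q$ is multiplication by an element of\/ $\PP[\la]$.
\end{theorem}
\begin{proof}
The operators involved have coefficients in $K$, which vector fields annihilate. So $Q\mapsto\de_Q$ is a homomorphism, by \eqref{comm}. Put $T=\sum_yyQ_y$. By \eqref{evol}, the symmetry with constant term $\de_Q$ is $\de_{e^{-T}Qe^T}$. Conjugation by $e^{-T}$ fixes $z,\bz,\d_\si$ and sends $\varphi(\si)$ to $\varphi(\si+\xi(\la))$. It sends $D$ to $D+[D,T]$, because
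\[
[D,T]=\sum_{n\ge1}\Bigl(\frac nkt_nz^{n-k},\,-\frac nm\bar t_n\bz^{m-n}\Bigr)
+\sum_{n\ge1}x_n\la^{n-1}(\kappa-n\d_\si)
\]
commutes with $T$. By \eqref{dict}, the matrix of $D+[D,T]$ is $M-\M$, and hence that of $e^{-T}Qe^T$ is \eqref{aQ}. Conjugation preserves brackets, and the kernel is given by Lemma \ref{lker}.
\end{proof}

The symmetries of \cite[Theorem 3.12]{BW16} are obtained when $f,g,h$ do not depend on $s$.

\begin{example}
Let $k=m=1$, $L=\La+v+e^u\La\inv$, and $Q=\varphi(s)D$ with $\varphi\in\PP$. When all times except $x_1$ vanish, \eqref{aQ} gives
\[
X_Qv=\varphi+x_1(\varphi v)'+O(x_1^2),\qquad X_Qu=x_1(\varphi u'+2\varphi')+O(x_1^2).
\]
The terms with $\varphi'$ are forced by the logarithmic flow, so $\varphi(s)(M-\M)$ does not define a symmetry unless $\varphi$ is constant.
\end{example}

\section{Classification of local symmetries}\label{s4}

In this section we show that Theorem \ref{thm1} accounts for all local symmetries of finite degree, once first integrals are allowed as coefficients.

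\subsection{Squared eigenfunctions and first integrals}

Let $\K=\R((\nu\inv))$ and choose $\omega$ with $\omega^m=1$. We regard the components $v_1,v_2$ of $v\in H$ as elements of $\K$ by evaluating them at
\[
z_0=\nu^m,\qquad \bz_0=\omega\nu^{-k}.
\]
In both cases $\la=\nu^{km}$. Write $\d$ for the derivation $d/d\la$ of $\K$.

For $\varphi\in K$ and $\{i,j\}=\{1,2\}$, define operators $b_r$ on $H$ by
\begin{equation}\label{br}
\sum_{r\in\Z}\langle b_rv,v^*\rangle\,\nu^r=\varphi\,v_iv_j^* .
\end{equation}
Each $b_r$ maps the $i$-th summand of $H$ to the $j$-th and kills the $j$-th. For $i=1$, it sends $z^p$ to $-\varphi\omega^{-q}\bz^q$ if $mp+kq=r$. For $i=2$, it sends $\bz^q$ to $\varphi\omega^qz^p$ if $mp+kq=-r$. Monomials for which the equation has no integer solution are sent to zero.

Averaging over $\omega$ separates the classes of $q$ modulo $m$. So, as $r,\omega,\varphi,i$ vary, the $b_r$ span the two off-diagonal blocks of $\slg_N(K[\la^{\pm1}])$. These blocks generate $\slg_N(K[\la^{\pm1}])$ as a Lie algebra.

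The degree of $b_r$ tends to $-\infty$ as $r\to+\infty$. By continuity, $E=\sum_r\de_{b_r}\nu^r$ maps $\R$ to $\K$. For $h=(z^n,0)$ or $h=(0,\bz^{-n})$, equations \eqref{comm} and \eqref{br} give
\begin{equation}\label{eigen}
[\de_h,E]=(h_j-h_i)E .
\end{equation}

Next, normalize the Casorati determinant of the wave functions as
\[
\Delta=\det\Phi\big/\bigl(\det\Phi|_{\la=\infty}\bigr)=1+\sum_{l\ge1}\Delta_l\la^{-l}.
\]
For $Q$ as in \eqref{adm}, the matrix $\Phi\inv(\de_Q+Q)\Phi$ is polynomial in $\la$. Taking its trace, we obtain
\begin{equation}\label{dDelta}
\de_Q\log\Delta=-\bigl((f\d_\la+g\d_\si)\log\Delta+\tr\eta\bigr)_{<0},
\end{equation}
where the subscript selects the negative powers of $\la$.

\begin{lemma}\label{lint}
For\/ $F\in\R$, the following are equivalent:
\begin{enumerate}
\item $F$ is annihilated by some power of\/ $\de_{t_1}$;
\item $F\in\J$;
\item $F$ is a polynomial over\/ $K$ in the derivatives\/ $\d_\si^r\Delta_l$ $(r\ge0,\ l\ge1)$.
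\end{enumerate}
Such\/ $F$ are annihilated by all\/ $\de_{t_n}$ and\/ $\de_{\bar t_n}$.
\end{lemma}
\begin{proof}
The traces of $Q_{t_n}$ and $Q_{\bar t_n}$ are polynomial in $\la$. So \eqref{dDelta} shows that (3) implies both (1) and the last claim.

If $\de_{t_1}^rF=0$, then $(\de_{t_1}\pm\nu^m)^rEF=0$ by \eqref{eigen}. The leading coefficient of $EF$ must vanish, so $EF=0$. Hence $\de_bF=0$ for all $b\in\slg_N(K[\la^{\pm1}])$, and (2) follows by continuity.

Now assume (2). The group of series $c\in1+\la\inv K[[\la\inv]]$ acts on points by $\Psi_n\mapsto c\Psi_n$. This preserves $L$ and $\bar w_0$, and multiplies $\Delta$ by $c^N$. Fix a point $P_0$ with $\Delta=1$. Any point $P$ can be joined to $\Delta(P)^{1/N}P_0$ by a smooth path, since nowhere vanishing functions on $I$ have logarithms. Using the group action, we arrange that $\Delta$ is constant along the path.

The velocity at each moment is the value of $\de_\eta$ for $\eta=-\dot\Phi\Phi\inv\in\gl(K)$. By \eqref{dDelta}, $\tr\eta$ is a polynomial. Polynomial scalars act trivially, so we may take $\eta$ traceless. Thus $F$ is constant along the path, and $F(P)=F(\Delta(P)^{1/N}P_0)$. The right-hand side has the form (3).
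\end{proof}

The same determinant defines $\Delta_l$ as local functions of $s\in\RR$, and they are periodic. Indeed, shifting $s$ by $1$ replaces $\Psi_n$ by $(z\inv,\bz\inv)\Psi_{n+1}$. The operator $(z\inv,\bz\inv)$ has determinant $\pm1$, and exchanging $\Psi_{-m}$ for $\Psi_k$ multiplies $\det\Phi$ by $\pm u_{-m}$. We let $\I$ be the algebra of \emph{first integrals} generated by $\PP$ and all $\d_s^r\Delta_l$. Its restriction to $I$ is contained in $\J$.

\subsection{Commutators with the squared eigenfunctions}

\begin{proposition}\label{pnorm}
Suppose that\/ $X_0$ satisfies \eqref{nilp}. Then for each of the operators\/ $b_r$ there is\/ $\beta\in\slg(\J)$ such that\/ $[X_0,\de_{b_r}]=\de_\beta$.
\end{proposition}
\begin{proof}
We take $(i,j)=(1,2)$. The other case is the same with the two summands of $H$ exchanged.

Since $X_0$ maps $\R$ to itself, $Z=[X_0,E]$ maps $\R$ to $\K$. Its matrix defines an $\R$-bilinear form
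\[
B\colon V\times V^*\to\K,\qquad B(v,v^*)=-\langle Zv,v^*\rangle,
\]
with $B(\la v,v^*)=B(v,\la v^*)$. Let $h=(z^n,0)$ or $(0,\bz^{-n})$. As $\de_h+h$ preserves $V$, the operator $\de_h-h$ preserves $V^*$. Define
\begin{align*}
(C_hB)(v,v^*)={}&(\de_h+h_1-h_2)B(v,v^*)\\
&-B\bigl((\de_h+h)v,v^*\bigr)-B\bigl(v,(\de_h-h)v^*\bigr).
\end{align*}
This is the form attached to $[\de_h,Z]+(h_1-h_2)Z$, which equals $[[\de_h,X_0],E]$ by \eqref{eigen}. Therefore any product of $d+1$ of the commuting operators $C_h$ annihilates $B$.

\smallskip
\emph{Step 1: dependence on $v$.} Let $\ep$ be a formal parameter, and put
\[
G=\exp\Bigl(-\sum_{n\ge1}\frac{\ep^n}n\de_{t_n}\Bigr),\qquad
U=(1-\ep z,1)\,G,\qquad U'=(1-\ep z,1)\,G\inv .
\]
With $h=(z^n,0)$ in the $n$-th term of each sum, we have
\[
U=\exp\Bigl(-\sum\frac{\ep^n}n(\de_h+h)\Bigr),\qquad
U'=\exp\Bigl(\sum\frac{\ep^n}n(\de_h-h)\Bigr).
\]
So $U$ preserves $V[[\ep]]$ and $U'$ preserves $V^*[[\ep]]$. The operator $\Theta=\exp(\sum\ep^nC_h/n)$ is given by
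\[
(\Theta B)(v,v^*)=(1-\ep z_0)\inv G\inv B(Uv,U'^{-1}v^*),
\]
and $(\Theta-1)^{d+1}B=0$. Apply $(1-\ep z_0)^{d+1}G^{d+1}$ to this equation, and replace $v^*$ by $U'^{\,d+1}v^*$. The result is
\begin{equation}\label{miwa}
\sum_{l=0}^{d+1}(-1)^l\binom{d+1}l(1-\ep z_0)^l\,G^lB\bigl(U^{d+1-l}v,\,U'^{\,l}v^*\bigr)=0 .
\end{equation}

By triangularity, $U^l\Psi_n$ is a combination of $\Psi_n,\dots,\Psi_{n+l}$ over $\R[[\ep]]$. Likewise, $U'^{\,l}\Psi^*_n$ is a combination of $\Psi^*_{n-l},\dots,\Psi^*_n$. Consequently each term of \eqref{miwa} lies in $\R[[\ep]]((\nu\inv))$, and we may substitute $\ep=z_0\inv$. Only the term $l=0$ survives. Writing $U^{d+1}\Psi_n=\sum_{p=0}^{d+1}T_{n,p}(\ep)\Psi_{n+p}$, we get
\begin{equation}\label{recur}
\sum_{p=0}^{d+1}T_{n,p}(z_0\inv)\,B(\Psi_{n+p},v^*)=0\qquad(n\in\Z).
\end{equation}
Here $T_{n,d+1}=(-\ep)^{d+1}$ and $T_{n,0}\in1+\ep\R[[\ep]]$, and both become units of $\K$. So the solutions of this recurrence form a free $\K$-module of rank $d+1$.

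The first component of $U^{d+1}\Psi_n$ has the factor $(1-\ep z)^{d+1}$. Differentiating in $z$ before substituting, we see that the sequences $n\mapsto\d^p(\Psi_n)_1$ with $0\le p\le d$ solve the recurrence \eqref{recur}. Their Casorati determinant has the same leading term as that of the sequences $\d^pz_0^n$, a nonzero Vandermonde determinant times a power of $\nu$. Hence they form a basis of solutions. It follows that
\[
B(v,v^*)=\sum_{p=0}^d c_p(v^*)\,\d^pv_1,
\]
where each $c_p(v^*)$ is a fixed $\K$-linear combination of $B(\Psi_0,v^*),\dots,B(\Psi_d,v^*)$.

\smallskip
\emph{Step 2: dependence on $v^*$.} Use $h=(0,\bz^{-n})$ instead, and define $G$ with $\de_h$ in place of $\de_{t_n}$. Now $U=(1,1-\ep\bz\inv)G$, $U'=(1,1-\ep\bz\inv)G\inv$, and
\[
(\Theta\inv B)(v,v^*)=(1-\ep\bz_0\inv)\inv GB(U\inv v,U'v^*).
\]
We repeat Step 1 for $\Theta\inv$, with the two arguments of $B$ exchanged and with $\ep=\bz_0$. This shows that $B(v,v^*)$ is a combination of the $\d^qv_2^*$ with $q\le d$. Altogether,
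\[
B(v,v^*)=\sum_{p,q=0}^dc_{pq}\,\d^pv_1\,\d^qv_2^*,\qquad c_{pq}\in\K .
\]
The forms $\d^pv_1\,\d^qv^*_2$ are independent over $\K$, again by the Casorati determinants. So $B(\la v,v^*)=B(v,\la v^*)$ gives $(p+1)c_{p+1,q}=(q+1)c_{p,q+1}$ for all $p,q\ge0$, where $c_{pq}=0$ outside the above range. Thus $p!\,q!\,c_{pq}$ depends only on $p+q$, and
\begin{equation}\label{Bform}
B(v,v^*)=\sum_{l=0}^dc_l\,\d^l(v_1v_2^*),\qquad c_l\in\K .
\end{equation}

\smallskip
\emph{Step 3: the coefficients.} For $h=(z,0)$, we have
\[
(C_hB)(v,v^*)=\sum_l(\de_{t_1}c_l)\,\d^l(v_1v_2^*)+\sum_lc_l\,[z_0,\d^l](v_1v_2^*).
\]
So $C_h$ acts on $(c_0,\dots,c_d)$ as $\de_{t_1}$ plus a strictly triangular matrix over $\CC[\nu^{\pm1}]$, which commutes with $\de_{t_1}$. Since $C_h^{d+1}B=0$, we get $\de_{t_1}^{2d+1}c_l=0$. By Lemma \ref{lint}, $c_l\in\J((\nu\inv))$.

Comparing \eqref{Bform} with \eqref{br}, the coefficient of $\nu^r$ in $B$ is $\langle\beta v,v^*\rangle$. Here $\beta$ is a convergent series, with coefficients in $\J$, in the operators $b_{r'}$ for $\varphi=1$. Hence $\beta\in\slg(\J)$ and $[X_0,\de_{b_r}]=\de_\beta$.
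\end{proof}

\begin{proposition}\label{pder}
If\/ $X_0$ satisfies \eqref{nilp}, then\/ $X_0=\de_Q$ for an admissible operator\/ $Q$ with coefficients in\/ $\J$.
\end{proposition}
\begin{proof}
Let $A=K[\la^{\pm1}]$. For $b\in\slg_N(A)$ and $\beta\in\slg(\J)$, equation \eqref{comm} reads $[\de_b,\de_\beta]=\de_{[b,\beta]}$. The $b_r$ generate $\slg_N(A)$, and $\beta\mapsto\de_\beta$ is injective on $\slg(\J)$ by Lemma \ref{lker}. So Proposition \ref{pnorm} and the Jacobi identity produce a derivation
\[
\mathsf d\colon\slg_N(A)\to\slg(\J),\qquad [X_0,\de_b]=\de_{\mathsf d(b)} .
\]

We determine $\mathsf d$ by a standard argument (cf.\ \cite{BM86}). By Whitehead's lemma, $\mathsf d-\ad\beta$ vanishes on $\slg_N(\CC)$ for some $\beta\in\slg(\J)$. It then commutes with the adjoint action of $\slg_N(\CC)$. By Schur's lemma, it acts entrywise through a linear map $\theta\colon A\to\J((\la\inv))$, which must be a derivation. Evaluate at points and use that the derivations of $K$ are the multiples of $\d_\si$. This gives
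\[
\theta=f\d_\la+g\d_\si,\qquad f=\theta(\la),\quad g=\theta(\si).
\]
By continuity,
\begin{equation}\label{der}
[X_0,\de_b]=\de_{[\theta+\beta,\,b]}\qquad\text{for all }\;b\in\slg(K).
\end{equation}

So far $f$ and $g$ are only Laurent series in $\la\inv$. Write $X_0=\de_\eta$ with $\eta\in\gl(\R)$. By \eqref{comm} and \eqref{der}, the matrix $[\theta+\beta-\eta,b]+\de_b(\eta)$ preserves $V$. Fix a point $P$ and take
\[
b=\Phi(P)\,b'\,\Phi(P)\inv,\qquad b'\in\slg_N(K[\la]).
\]
Then $\de_b$ vanishes at $P$. Therefore $[\theta+\gamma,b']$ is polynomial in $\la$ at $P$, where
\[
\gamma=\Phi\inv\theta(\Phi)+\Phi\inv(\beta-\eta)\Phi .
\]
Constant matrices $b'$ show that the traceless part of $\gamma$ is polynomial at $P$. The choices $b'=\la e_{12}$ and $b'=\si e_{12}$ then show the same for $f$ and $g$. As $P$ is arbitrary, $f,g\in\J[\la]$, and $\gamma-c$ is polynomial for a scalar $c\in\la\inv\R[[\la\inv]]$.

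The admissible operator $\theta+\beta-\eta-c$ therefore preserves $V$. This means that $X_0=\de_Q$ with $Q=\theta+\beta-c$. Computing $[X_0,\de_b]$ from \eqref{comm} and comparing with \eqref{der}, we find that the scalar $\de_b(c)$ preserves $V$ for all $b\in\slg(K)$. It contains only negative powers of $\la$, so it is zero. Hence the coefficients of $c$ lie in $\J$.
\end{proof}

\subsection{The classification}

We return to $s\in\RR$. Let $\G_\I$ be the space of expressions $fD+g\d_s+h$ as in Definition \ref{dG}, with $\PP$ replaced by $\I$. The elements of $\I$ are periodic, so \eqref{dict} defines a local vector field $\de_Q$ for every $Q\in\G_\I$. Evaluating the coefficients at a triple $P=(L,W,\W)$ gives an element $Q(P)\in\G$, which depends on $P$ only through $\Delta$.

\begin{theorem}\label{thm2}
A local symmetry\/ $X$ of the EBTH has finite degree if and only if\/ $X_0=\de_Q$ for some\/ $Q\in\G_\I$. This\/ $Q$ is unique modulo\/ $\I[\la]$. Along the solution with initial value\/ $P$, the symmetry\/ $X$ coincides with the symmetry\/ $X_{Q(P)}$ of Theorem \ref{thm1}.
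\end{theorem}
\begin{proof}
Let $Q\in\G_\I$ and $y\in\{t_n,\bar t_n\}$. Since $\de_y$ annihilates $\I$, we have $[\de_y,\de_Q]=\de_{[Q_y,Q]}$. The operator $[Q_y,Q]$ is a multiplication operator, so \eqref{nilp} holds with $d=1$.

Conversely, assume \eqref{nilp} and restrict to an interval $I$. By Proposition \ref{pder}, we can write $X_0=\de_Q$ with
\[
Q=fD+g\d_\si+\beta,\qquad f,g\in\J[\la],\quad\beta\in\gl(\J).
\]
Let $e=Q_{t_1}$ or $e=Q_{\bar t_1}$. Since $(\ad e)^2$ annihilates $fD+g\d_\si$, the vector field of the traceless matrix $(\ad e)^{d+2}\beta$ is zero. By Lemma \ref{lker}, the matrix itself is zero. Now $e$ is semisimple over $\CC((\la\inv))$, because $e(e^k-\la)=0$ or $e((-e)^m-\la)=0$. Hence $[e,\beta]=0$. An element of $\gl(\J)$ commuting with both $(z,0)$ and $(0,\bz\inv)$ is multiplication by some $h\in\J((z\inv))\oplus\J((\bz))$.

To pass to $\RR$, choose $\varphi_1,\varphi_2\in\PP$ with $\varphi_1+\varphi_2=1$, supported in $I_1+\Z$ and $I_2+\Z$ for two intervals $I_1,I_2$. Let $Q_1,Q_2$ be the operators just found over these intervals. By Lemma \ref{lint}, each $\varphi_iQ_i$ extends periodically to an element of $\G_\I$. If $X_0=\d_a^*$, then the matrix of $\varphi_iQ_i$ is $\varphi_ia$. So $Q=\varphi_1Q_1+\varphi_2Q_2$ satisfies $X_0=\de_Q$. Uniqueness follows from Lemma \ref{lker}.

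Finally, let $F\in\R$. The derivatives of $XF$ along a solution, taken at zero times, are the values of $X_0\de_{y_1}\cdots\de_{y_r}F$ at $P$. They are unchanged when $Q$ is replaced by $Q(P)$.
\end{proof}

\begin{corollary}\label{cor}
Let\/ $X$ be a local symmetry of finite degree.
\begin{enumerate}
\item The degree of\/ $X$ is at most\/ $1$. In particular, the symmetries\/ $L^pM^n$ $(n\ge2)$ of the 2D Toda hierarchy, which have degree\/ $n$, have no counterparts of that degree for the EBTH.
\item If\/ $[X_{\la^2D},X]=cX_D+X_h$ with\/ $c\in\CC$ and\/ $h$ a Heisenberg element, then\/ $c=0$. So the symmetries\/ $X_{\la^pD}$ $(p\ge0)$ cannot be completed to a Virasoro algebra in this class, even modulo Heisenberg symmetries.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) was shown in the proof of Theorem \ref{thm2}. For (2), write $X_0=\de_Q$ with $Q=fD+g\d_s+\tilde h\in\G_\I$. By \eqref{comm}, we have $[\de_{\la^2D},\de_Q]=\de_{Q'}$ with
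\[
Q'=[\la^2D,Q]+\de_{\la^2D}(Q).
\]
By \eqref{dDelta}, $\de_{\la^2D}\log\Delta=-(\la^2\d_\la\log\Delta)_{<0}$. So $Q'\in\G_\I$, and its second term vanishes at points with $\Delta=1$. At such a point, the coefficient of $D$ in $Q'$ is $\la^2\d_\la f-2\la f$. By uniqueness it equals $c$, and setting $\la=0$ gives $c=0$. The missing Virasoro generator would require $c\ne0$, since $[\la^2\d_\la,\la\inv\d_\la]=-3\d_\la$.
\end{proof}

\section{Action of the symmetries on the tau-function}\label{s5}

We now extend the Adler--Shiota--van Moerbeke formula of \cite{BW16} to $\G$. Let
\[
w=1+\sum_{i\ge1}w_iz^{-i},\qquad \bar w=\sum_{i\ge0}\bar w_iz^i .
\]
Each solution has a \emph{tau-function} \cite{UT84,Car06}, for which $w=G(z)\tau/\tau$ and $\bar w=\bar G(z)\tau/\tau$, where
\[
G(z)=\exp\Bigl(-\sum_{n\ge1}\frac{z^{-n}}n\d_{t_n}\Bigr),\qquad
\bar G(z)=\La\exp\Bigl(\sum_{n\ge1}\frac{z^n}n\d_{\bar t_n}\Bigr).
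\]
Put $\F=\PP[[x_1,x_2,\dots]]$. We say that a linear operator $\rho$ \emph{induces} $X$ if, for every tau-function,
\begin{equation}\label{asvm}
\frac{Xw}w=(G(z)-1)\frac{\rho\tau}\tau,\qquad
\frac{X\bar w}{\bar w}=(\bar G(z)-1)\frac{\rho\tau}\tau .
\end{equation}

For $n\ge1$, let $J_n=\d_{t_n}$, $J_{-n}=nt_n$, $\bar J_n=\d_{\bar t_n}$, $\bar J_{-n}=n\bar t_n$, and set $J_0=\bar J_0=s$. For $p\ge-1$, define
\begin{align*}
L_p={}&\frac1{2k}\sum_{j\in\Z}{:}J_jJ_{pk-j}{:}+\frac1{2m}\sum_{j\in\Z}{:}\bar J_j\bar J_{pm-j}{:}
+c_pJ_{pk}+\bar c_p\bar J_{pm}\\
&+\sum_{n\ge1}x_n\Bigl(\frac1kJ_{(p+n)k}+\frac1m\bar J_{(p+n)m}+n\d_{x_{p+n}}\Bigr).
\end{align*}
Normal ordering puts the derivatives on the right. The constants are $c_p=-\frac1{2k}$, $\bar c_p=-\frac1{2m}$ for $p\ge0$, and $c_{-1}=\frac{k-1}{2k}$, $\bar c_{-1}=-\frac{m+1}{2m}$. Apart from an additive constant in $L_0$, these are the operators of \cite{BW16}. By \cite[Lemmas 4.2, 4.3 and Theorem 4.8]{BW16}, for $n\in\Z$ and $p\ge0$,
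\begin{equation}\label{BW}
J_n,\ \ \bar J_n,\ \ \d_{x_p},\ \ L_{p-1}\quad\text{induce}\quad
\d^*_{\LL^n},\ \ \d^*_{\bar\LL^{-n}},\ \ \d^*_{2L^p\log L},\ \ \d^*_{L^p(M-\M)},
\end{equation}
respectively.

\begin{theorem}\label{thm3}
For\/ $Q=fD+g\d_s+h\in\G$, define elements of\/ $\F$ by the expansions
\begin{align*}
f(s+\xi(\la),\la)&=\sum_{p\ge0}f_p\la^p,&
h_1(s+\xi(z^k),z)&=\sum_{n\in\Z}h_{1,n}z^n,\\
g(s+\xi(\la),\la)&=\sum_{p\ge0}g_p\la^p,&
h_2(s+\xi(\bz^{-m}),\bz)&=\sum_{n\in\Z}h_{2,n}\bz^{-n}.
\end{align*}
Then\/ $X_Q$ is induced by
\[
\rho(Q)=\sum_{p\ge0}\bigl(f_pL_{p-1}-g_p\d_{x_p}\bigr)+\sum_{n\in\Z}\bigl(h_{1,n}J_n-h_{2,n}\bar J_n\bigr).
\]
Every local symmetry of finite degree acts on each tau-function by an operator of this form, which depends only on the initial value of\/ $\Delta$.
\end{theorem}
\begin{proof}
The coefficient of each monomial in the $x_n$ involves only finitely many positive indices $p,n$, so $\rho(Q)$ is well defined. An element $c\in\F$ commutes with difference operators and with the projections $(\cdot)_\pm$. It also commutes with $G(z)$ and $\bar G(z)$. Hence, if $\rho$ induces $\d_a^*$, then $c\rho$ induces $\d^*_{ca}$. The operator \eqref{aQ} equals
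\[
\sum_{p\ge0}\bigl(f_pL^p(M-\M)-2g_pL^p\log L\bigr)+\sum_{n\in\Z}\bigl(h_{1,n}\LL^n-h_{2,n}\bar\LL^{-n}\bigr),
\]
so the first claim follows from \eqref{BW}. The second follows from Theorem \ref{thm2}.
\end{proof}

\begin{example}
For Heisenberg elements $h=(h_1,0)$ and $\tilde h=(\tilde h_1,0)$, we get
\[
[\rho(h),\rho(\tilde h)]=\sum_nn\,h_{1,n}\tilde h_{1,-n}
=\Res_z\tilde h_1(s+\xi(z^k),z)\,d_zh_1(s+\xi(z^k),z).
\]
This is a realization of Kassel's cocycle \cite{Kas84}, and its values need not be constant. For $h_1=e^{2\pi\mathrm is}$ and $\tilde h_1=e^{-2\pi\mathrm is}z^{-nk}$ with $n\ge1$, it equals $2\pi\mathrm i\,nk\,x_n$. So the logarithmic times themselves appear as central terms of the Heisenberg algebra.
\end{example}

\section{Conclusions}\label{s6}

Modulo Heisenberg symmetries and first integrals, the local symmetries of finite degree of the EBTH are the vector fields on a cylinder. On the tau-function, they act by differential operators of order at most two.

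Corollary \ref{cor} gives negative answers to the two extension questions of \cite{BW16} at the level of such symmetries. It does not exclude Virasoro operators that fail to preserve the set of tau-functions. Nor does it exclude $\mathcal W$-constraints on a particular tau-function, since a constraint need not come from a symmetry.

Our results concern coefficients that are smooth in $s$. In the genus expansion of Gromov--Witten theory, periodic functions of $s$ are constant, so Theorem \ref{thm1} gives nothing new there. Classifying the symmetries whose coefficients are formal series in the genus parameter is a separate problem, which we have not treated.

\end{document}
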